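\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\QEDB}{\hfill$\square$}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bf Identification of Causal Effects Within Principal Strata Without Monotonicity or Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal causal effects are average treatment effects within subgroups defined by the joint potential values of an intermediate variable. Their identification from an auxiliary variable usually rests on two restrictions. Monotonicity or a known copula fixes the joint distribution of the potential values, and principal ignorability or auxiliary independence removes the dependence of the outcome on either the stratum or the auxiliary variable. For a discrete intermediate variable, we show that both restrictions can be replaced by one condition that nests both independence assumptions: the stratum and the auxiliary variable do not interact on the odds ratio scale. The distribution of the strata is unrestricted, and the auxiliary variable may affect the outcome differently in the two arms. If the intermediate variable has $K$ categories and the outcome has $m$, then finitely many auxiliary levels generically identify the principal causal effects if and only if $2m\ge K+2$. The identification is global and includes the joint distribution of the potential values. Seven levels suffice when both variables are binary. For a continuous outcome we obtain non-parametric identification under a linear independence condition, and nine levels suffice for a binary intermediate variable.
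\end{abstract}

\section{Introduction}

Many studies record an intermediate variable between a treatment and an outcome, such as the treatment actually received or an early clinical response. The treatment may change this variable, so comparisons within its observed levels are generally not causal. \citet{FR02} instead grouped units by the pair of values that the variable would take under treatment and control. The average effects within these principal strata, called principal causal effects (PCEs), are standard estimands in the analysis of noncompliance \citep{AIR96} and in surrogate evaluation \citep{JDG16}.

Two obstacles stand in the way of identification. First, the joint distribution of the two potential values is unknown. Researchers usually fix it by monotonicity or by a copula with a specified parameter \citep{AIR96,LJD23}. Second, the outcome distribution in each observed group is a mixture over several strata. Researchers usually separate the mixture with a pretreatment auxiliary variable. {\it Principal ignorability} makes the outcome independent of the stratum given that variable \citep{DL17}, and {\it auxiliary independence} makes the outcome independent of that variable given the stratum \citep{DGYZ11,YFM19}. \citet{JD21} developed a general theory for both strategies. When the control value of the intermediate variable is not constant, their results take the joint distribution as given. When neither independence assumption holds, they turn to linear and Probit outcome models.

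Several papers weaken one of these restrictions. Without monotonicity, \citet{JDG16} studied local identifiability from multiple trials under auxiliary independence. \citet{TCZ22} used a further covariate that is independent of the study site given the stratum, and \citet{WM25} assumed that the transition from the control to the treated potential values is the same in all trials. Without principal ignorability, \citet{WA24} and \citet{CHL26} derived partial identification results. Closest to our assumption, \citet{HIRZ00} used logistic outcome models with covariate coefficients common to the strata, and \citet{WZR17} replaced auxiliary independence by a no-interaction condition on the means, with the proportions of the strata fixed by monotonicity or a sensitivity parameter. \citet{JD21} suggested combining such parallel outcome models with other strategies. To our knowledge, it has not been known whether these models identify the PCEs when the distribution of the strata is unrestricted.

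This paper answers that question for a discrete intermediate variable. We let the outcome depend on both the stratum and the auxiliary variable, exclude only their interaction on the odds ratio scale, and assume nothing about the dependence between the two potential values. For a discrete outcome we find the exact boundary between generic identifiability and non-identifiability. For a continuous outcome we establish identifiability with all component functions unknown. These results show that conditional independence is not needed for an auxiliary variable to deliver non-parametric identification. They also make the dependence between the potential values, normally a sensitivity parameter, a function of the observed distribution.

Our proofs borrow several ideas. The notion of generic identifiability follows \citet{AMR09}, and the passage to finitely many auxiliary levels is a dimension count of the type used by \citet{S02}. One step uses the second fundamental form of a variety swept out by linear spaces, as in \citet{GH79}. The removal of the direct effect for continuous outcomes adapts projective reconstruction in computer vision \citep{HS09,IMU17}.

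We write $A\ind B\mid C$ for conditional independence and $\langle\cdot,\cdot\rangle$ for the usual bilinear product of vectors. A statement holds for {\it generic} values of a finite-dimensional parameter if it holds outside a set of Lebesgue measure zero.

\section{Notation and Assumptions}

Let $Z\in\{0,1\}$ be the treatment, $S\in\{1,\ldots,K\}$ the intermediate variable with $K\ge2$, and $Y$ an outcome with a finite mean. Let $S_z$ and $Y_z$ be the potential values, so that $S=S_Z$ and $Y=Y_Z$. The principal stratum is $U=(S_1,S_0)$, with typical value $u=(a,b)$. The auxiliary variable $W$ takes the values $1,\ldots,L$, each with positive probability. We call these values {\it sites}, although they may be levels of any pretreatment covariate. The principal scores and the PCEs are
\[
\pi_u(w)=\pr(U=u\mid W=w),\qquad \tau_u=\E(Y_1-Y_0\mid U=u).
\]
We condition on any other covariates implicitly.

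\begin{assumption}\label{a:rand}
$Z\ind(Y_1,Y_0,S_1,S_0)\mid W$, and $0<\pr(Z=1\mid W)<1$.
\end{assumption}

Assumption~\ref{a:rand} holds when the treatment is randomized within sites. Our only other assumption concerns the density $P^z_{uw}$ of $Y_z$ given $U=u$ and $W=w$, with respect to a $\sigma$-finite measure $\nu$.

\begin{assumption}[parallel outcome model]\label{a:par}
For $z=0,1$, there are positive functions $g^z_u$ and $r^z_w$ such that
\begin{equation}\label{eq:model}
P^z_{uw}(y)=\frac{g^z_u(y)\,r^z_w(y)}{N^z_{uw}},\qquad N^z_{uw}=\int g^z_u\,r^z_w\,\td\nu<\infty .
\end{equation}
\end{assumption}

Assumption~\ref{a:par} says that the odds ratio function between $Y_z$ and $W$ is the same in every stratum. We call $r^z_w$ the {\it direct effect} of the site. Nothing links the direct effects of different sites or arms. For positive densities, principal ignorability, $Y_z\ind U\mid W$, is the case in which $g^z_u$ is free of $u$. Auxiliary independence, $Y_z\ind W\mid U$, is the case in which $r^z_w$ is free of $w$. The next two examples allow both to fail.

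\begin{example}\label{ex:logit}
For a binary outcome, Assumption~\ref{a:par} is
$\operatorname{logit}\pr(Y_z=1\mid U=u,W=w)=\mu^z_u+f^z_w$, a parallel model of the kind used by \citet{HIRZ00}. \citet{JDG16} analyzed ten colon cancer trials with a binary surrogate and a binary endpoint, and found monotonicity untenable. Their identification argument requires $f^z_w$ to be constant in $w$. Assumption~\ref{a:par} gives each trial its own baseline risk and its own treatment effect.
\end{example}

\begin{example}\label{ex:normal}
The model $Y_z\mid(U=u,W=w)\sim N(\mu^z_u+f^z_w,\sigma_z^2)$ satisfies Assumption~\ref{a:par} with $g^z_u(y)=\exp(\mu^z_uy/\sigma_z^2)$. So does any one-parameter exponential family whose natural parameter is additive in $u$ and $w$. The assumption itself does not specify a family, and it is unchanged by one-to-one transformations of $Y$.
\end{example}

Under Assumption~\ref{a:rand}, the density of $(S,Y)$ given $Z=z$ and $W=w$ is
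\begin{equation}\label{eq:obs}
p^1_w(a,y)=\sum_{b}\pi_{ab}(w)P^1_{ab,w}(y),\qquad
p^0_w(b,y)=\sum_{a}\pi_{ab}(w)P^0_{ab,w}(y).
\end{equation}
Thus each of the $2K$ {\it observed groups} $(Z=z,S=s)$ is a mixture of $K$ strata. We say that {\it the model is identifiable} at a distribution if every distribution that satisfies Assumptions~\ref{a:rand} and~\ref{a:par} and gives the same \eqref{eq:obs} has the same $\pi_u(w)$ and $P^z_{uw}$. In that case the joint distribution of $(S_1,S_0)$ and all PCEs are identifiable, both overall and within sites. This is a global property: the competing distribution need not be close to the true one, need not satisfy any of our rank conditions, and may have empty strata.

Table~\ref{tab} summarizes the results of the next two sections.

\begin{table}[ht]
\caption{Roadmap of the results under Assumptions~\ref{a:rand} and~\ref{a:par}. The last two rows require the rank conditions stated in the theorems.}\label{tab}
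\centering\small
\begin{tabular}{lllll}\hline
&Outcome&Number of sites&Generic in&Identifiable\\\hline
Theorem~\ref{t:main}(a)&$m$ values, $2m\le K+1$&any&all parameters&No\\
Theorem~\ref{t:main}(b)&$m$ values, $2m\ge K+2$&$L>2(K^2-1)(m-1)$&all parameters&Yes\\
Theorem~\ref{t:bin}&binary, with $K=2$&$L\ge7$&principal scores&Yes\\
Theorem~\ref{t:cont}&continuous&$L>8K^2$, or $L\ge9$ if $K=2$&principal scores&Yes\\\hline
\end{tabular}
\end{table}

\section{Discrete outcome}

In this section $Y$ takes $m\ge2$ values. A shift of $Y$ does not change the PCEs, so we let $0$ be one of them. We normalize \eqref{eq:model} by
\begin{equation}\label{eq:norm}
g^z_u(0)=r^z_w(0)=1,\qquad g^z_{11}(y)=1\quad\text{for all }y .
\end{equation}
The densities $P^z_{uw}$ then determine $g$ and $r$. The parameters are $g=(g^z_u)$, which is shared by the sites and has dimension
\[
d=2(K^2-1)(m-1),
\]
and the site parameters $\theta_w=(\pi(w),r^1_w,r^0_w)$.

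\subsection{The boundary of identifiability}

\begin{theorem}\label{t:main}
Suppose that Assumptions~\ref{a:rand} and~\ref{a:par} hold.
\begin{enumerate}
\item[(a)] If $2m\le K+1$, then for every $L$ and generic $(g,\theta_1,\ldots,\theta_L)$, none of the $\tau_u$ is identifiable.
\item[(b)] If $2m\ge K+2$ and $L>d$, then the model is identifiable for generic $(g,\theta_1,\ldots,\theta_L)$.
\end{enumerate}
\end{theorem}

The boundary has a simple interpretation. A site contributes $2(Km-1)$ observed probabilities and $K^2-1+2(m-1)$ parameters of its own. The difference is
\begin{equation}\label{eq:count}
(K-1)(2m-K-1),
\end{equation}
and a site can carry information about $g$ when this is positive. Such a count does not by itself imply even local identifiability. For instance, a single mixture with unknown weights and fixed components is only partially identified however many sites are observed \citep{HKS14}. Theorem~\ref{t:main} shows that here a positive count gives global identifiability. The extra information comes from the fact that the same $\pi(w)$ appears in both equations of \eqref{eq:obs}, grouped by rows in one arm and by columns in the other.

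Theorem~\ref{t:main}(b) covers every discrete outcome when $S$ is binary. It also covers cases with $m<K$, in which the outcome distributions within an observed group are necessarily linearly dependent. When $m\ge K$, we can replace the genericity of $g$ by an explicit condition.

\begin{proposition}\label{p:explicit}
Suppose that Assumptions~\ref{a:rand} and~\ref{a:par} hold and $L>d$. Suppose that in every observed group, the $m\times K$ matrix with columns $g^z_u$ has rank $K$ and no zero $2\times2$ minor. Then the model is identifiable for generic $(\theta_1,\ldots,\theta_L)$.
\end{proposition}

\begin{remark}
Multi-site analyses often regard the $\theta_w$ as random. If they have a joint density, the conclusion of Proposition~\ref{p:explicit} holds with probability one. The direct effects may be correlated with the principal scores.
\end{remark}

\subsection{Binary intermediate variable and binary outcome}

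The following example shows how the two arms work together in the most common setting.

\begin{example}\label{ex:quad}
Let $K=2$ and $Y\in\{0,1\}$. Fix a site, and write $\gamma_{ab}=g^1_{ab}(1)$, $x=r^1_w(1)$, $p_a=p^1_w(a,1)$ and $\bar p_a=p^1_w(a,0)$. From \eqref{eq:obs},
\begin{equation}\label{eq:elim}
p_a-\gamma_{a2}\,x\,\bar p_a=\pi_{a1}\frac{\Delta_a x}{1+\gamma_{a1}x},\qquad \Delta_a=\gamma_{a1}-\gamma_{a2}.
\end{equation}
If $\Delta_a\ne0$, this gives
\begin{equation}\label{eq:ABC}
\pi_{a1}=\frac{A_a}{x}+B_a+C_ax,\qquad
A_a=\frac{p_a}{\Delta_a},\quad B_a=\frac{\gamma_{a1}p_a-\gamma_{a2}\bar p_a}{\Delta_a},\quad C_a=-\frac{\gamma_{a1}\gamma_{a2}\bar p_a}{\Delta_a}.
\end{equation}
Because $\pi_{11}+\pi_{21}=\pr(S=1\mid Z=0,W=w)$ is observed, $x$ solves a quadratic equation. Given $g$, the treatment arm therefore yields at most two candidates for $\pi_{11}(w)$, and so does the control arm. Their agreement is one equation per site for the six free entries of $g$.
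\end{example}

Theorem~\ref{t:main} is silent about special values of the direct effects, including those that give auxiliary independence. The next theorem needs genericity only of the principal scores.

\begin{theorem}\label{t:bin}
Suppose that Assumptions~\ref{a:rand} and~\ref{a:par} hold, $S$ and $Y$ are binary, and $L\ge7$. Fix any outcome model such that
\begin{enumerate}
\item[(a)] the two strata in each observed group have different outcome distributions;
\item[(b)] for all $w$ and $y,y'\in\{0,1\}$, the $2\times2$ matrix with $(a,b)$-th element $P^1_{ab,w}(y)/P^0_{ab,w}(y')$ is nonsingular.
\end{enumerate}
Then the model is identifiable for generic $(\pi(1),\ldots,\pi(L))$.
\end{theorem}

Conditions (a) and (b) hold for generic outcome models, and also for generic outcome models that satisfy auxiliary independence. The bound on $L$ is within one of the best possible: the model has $5L+6$ parameters and $6L$ observed probabilities, so it is not generically identifiable when $L\le5$. The ten trials in Example~\ref{ex:logit} exceed the required number.

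\section{Continuous outcome}

With a continuous outcome, $g^z_u$ and $r^z_w$ are unknown functions. Each site adds two unknown functions, so the parameter count \eqref{eq:count} no longer applies. Nevertheless, finitely many sites suffice.

\begin{theorem}\label{t:cont}
Suppose that Assumptions~\ref{a:rand} and~\ref{a:par} hold, and that $L>8K^2$, or $K=2$ and $L\ge9$. Fix any outcome model such that, in every observed group, no nontrivial linear combination of the $K$ functions $g^z_u$ vanishes on a set of positive $\nu$-measure. Then the model is identifiable for generic $(\pi(1),\ldots,\pi(L))$.
\end{theorem}

The condition in Theorem~\ref{t:cont} does not involve the direct effects. For Lebesgue measure on an interval, it reduces to linear independence when the $g^z_u$ are real analytic. For binary $S$, it says that the likelihood ratio between the two strata in an observed group has no atom. It holds in Example~\ref{ex:normal} when the means within each group are distinct. There, the theorem shows that Normality is not the source of identification, because the competing distribution may be any distribution of the form \eqref{eq:model}. We need no conditions on the tails and no site at which a stratum is absent.

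The proof has two parts. The ratio $p^1_w(1,y)/p^1_w(2,y)$ is free of $r^1_w$, and is a ratio of two functions that lie in fixed $K$-dimensional spaces. Its variation over sites determines these spaces up to a common factor, and hence determines the direct effects. What remains is a choice of basis in each observed group. Only the true bases make the two arms agree on the principal scores.

\section{Discussion}

\subsection{Summary and extensions}

For a discrete intermediate variable, a parallel outcome model generically identifies the PCEs without monotonicity, a copula, principal ignorability or auxiliary independence, provided that the outcome has enough categories. Theorem~\ref{t:main} says exactly how many are enough.

Several questions remain. We do not cover a continuous intermediate variable. We also do not cover truncation by death, since we need the outcome in every observed group. The bounds on $L$ are unlikely to be sharp beyond the binary case. Our results are generic, so they make no claim when some true principal scores are zero, and estimation may be unstable near the exceptional set, as in other weakly separated mixtures \citep{F19}. Inference that is valid uniformly near that set is a natural next step.

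\subsection{Comparison with the two strategies}

Assumption~\ref{a:par} contains both earlier strategies, but they occupy different positions in it. Auxiliary independence can be an identifiable point of the larger model, by Theorems~\ref{t:bin} and~\ref{t:cont}. A researcher can then estimate the direct effects instead of assuming them away. Principal ignorability violates our rank conditions, and this is unavoidable: under it, \eqref{eq:obs} depends on $\pi(w)$ only through its margins. The differences between strata that principal ignorability rules out are what reveal the joint distribution of $(S_1,S_0)$.

The absence of interaction is itself a substantive assumption, and it is specific to the odds ratio scale. It does, however, restrict the observed distribution. In the setting of Theorem~\ref{t:main}(b), the model has codimension $L(K-1)(2m-K-1)-d>0$ among all observed tables. For ten trials with binary $S$ and $Y$, this leaves four restrictions with which to check the model.

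\newpage
\begin{center}{\bf\Large Supplementary Materials}\end{center}

Appendix A proves the theorems, and Appendix B proves Proposition~\ref{p:explicit}. A tilde marks the quantities of a competing distribution.

\section*{Appendix A: Proofs of the theorems}

\subsection*{Appendix A.1: Three lemmas}

We use the following standard facts about semialgebraic sets \citep{BCR98}.
\begin{itemize}
\item A projection of a semialgebraic set is semialgebraic and has no larger dimension. If all fibers of the projection have dimension at most $k$, the set has dimension at most $k$ plus that of its image.
\item A semialgebraic subset of $\R^q$ with empty interior has dimension less than $q$ and measure zero.
\item A semialgebraic family of nonempty sets, indexed by an open set, has a selection that is semialgebraic and analytic on some ball. Its coordinates are algebraic over the ring of polynomials.
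\end{itemize}

\begin{lemma}\label{l:count}
Let $\Lambda$ be a semialgebraic set of dimension less than $L$. For $w=1,\ldots,L$, let $\{\mathcal B_w(\lambda):\lambda\in\Lambda\}$ be a semialgebraic family of subsets of $\R^q$, each with empty interior. Then for generic $(\theta_1,\ldots,\theta_L)\in\R^{Lq}$, no $\lambda$ satisfies $\theta_w\in\mathcal B_w(\lambda)$ for all $w$.
\end{lemma}

\noindent{\it Proof.} The set of $(\lambda,\theta_1,\ldots,\theta_L)$ with $\theta_w\in\mathcal B_w(\lambda)$ for all $w$ has dimension at most $\dim\Lambda+L(q-1)<Lq$. So does its projection to $\R^{Lq}$. \QEDB

\medskip
For the rest of this subsection the outcome is discrete. Consider one site and drop the index $w$. For $u=(a,b)$, let $e_u\in\R^{2Km}$ be the pair of tables that equals $P^1_u$ in the group $(Z=1,S=a)$, equals $P^0_u$ in the group $(Z=0,S=b)$, and is zero elsewhere. The observed tables \eqref{eq:obs} are
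\[
\Phi_g(\theta)=\sum_u\pi_ue_u .
\]
This is a rational function of $(g,\theta)$ and is linear in $\pi$. When differentiating, we let $\pi$ vary in the positive orthant instead of the simplex. A {\it false fit} for $g$ consists of a value $\tilde g$, an open ball $\Omega$, and an analytic map $\tilde\theta$ on $\Omega$ such that
\begin{equation}\label{eq:false}
\Phi_{\tilde g}\{\tilde\theta(\theta)\}=\Phi_g(\theta)\quad\text{and}\quad(\tilde g,\tilde\theta(\theta))\ne(g,\theta)\qquad\text{for all }\theta\in\Omega .
\end{equation}

\begin{lemma}\label{l:false}
(a) If $g$ has no false fit and $L>d$, then the model is identifiable for generic $(\theta_1,\ldots,\theta_L)$.
(b) In a false fit, suppose that the derivative $\td\Phi_g$ is injective at $\theta$. Then $\tilde\theta$ is a local diffeomorphism at $\theta$, we have $\tilde\pi>0$, and $\td\Phi_{\tilde g}$ is injective at $\tilde\theta(\theta)$ with the same image as $\td\Phi_g$.
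\end{lemma}

\noindent{\it Proof.} (a) Let $\mathcal B(\tilde g)$ be the set of $\theta$ for which some $\tilde\theta$ satisfies both conditions in \eqref{eq:false}. It is semialgebraic and is invariant under scaling of $\pi$. If it had an interior point, a selection would give a false fit. Hence it has empty interior, also when $\pi$ is restricted to the simplex. A competing distribution with $\tilde g\ne g$ puts every $\theta_w$ in $\mathcal B(\tilde g)$, which Lemma~\ref{l:count} excludes. One with $\tilde g=g$ and some $\tilde\theta_w\ne\theta_w$ puts that $\theta_w$ in the null set $\mathcal B(g)$.

(b) The chain rule gives $\td\Phi_g=\td\Phi_{\tilde g}\,\td\tilde\theta$, and $\td\tilde\theta$ is a square matrix. So it is invertible. A local diffeomorphism has an open image, so $\tilde\pi$ is not on the boundary of the orthant. \QEDB

\medskip
We next describe the image of $\td\Phi_g$. Put $n=m-1$ and $V=\{v\in\R^m:\sum_yv(y)=0\}$. A change in $(\log r^1,\log r^0)$ matters only up to constants, so we represent its direction by $\xi=(\xi^1,\xi^0)\in V\times V$. We write a linear functional on pairs of tables as
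\[
h(p)=\sum_{a,y}h^1_a(y)p^1(a,y)-\sum_{b,y}h^0_b(y)p^0(b,y).
\]
With expectations and covariances taken under $P^z_u$, we have
\[
h(e_u)=\E^1_u(h^1_a)-\E^0_u(h^0_b),\qquad
h(\partial_\xi e_u)=\cov^1_u(h^1_a,\xi^1)-\cov^0_u(h^0_b,\xi^0)=:(B_h\xi)_u .
\]
This defines a linear map $B_h:V\times V\to\R^{K^2}$. The space $\mathcal H$ of functionals that annihilate the image of $\td\Phi_g$ is given by the $K^2+2n$ linear equations
\begin{equation}\label{eq:H}
h(e_u)=0\ \text{ for all }u,\qquad \sum_u\pi_u(B_h\xi)_u=0\ \text{ for all }\xi .
\end{equation}
It always contains $h\equiv1$, because the two tables have the same total. Let $E$ be the span of the $e_u$.

\begin{lemma}\label{l:rank}
(a) If $2n\le K-1$, then $\dim\mathcal H=1$ at some $(g,\theta)$.

(b) If $K\le2n$ and $n\le K-2$, then the following hold for generic $(g,\theta)$:
\begin{enumerate}
\item[(i)] $\td\Phi_g$ is injective;
\item[(ii)] for each $u$, every vector of $E$ supported on the two observed groups that contain $u$ is a multiple of $e_u$;
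\item[(iii)] there are $h,h'\in\mathcal H$ such that $sB_h+tB_{h'}$ is injective on the complexification of $V\times V$ for all $(s,t)\in\C^2\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} By \eqref{eq:norm}, the parameters $(g,\theta)$ and $(\pi,P^z_u)$ are rational functions of each other. Take $\pi$ uniform and $P^z_u=1/m+\epsilon v^z_u$, with $v^z_u\in V$ and $\epsilon\ne0$ small. Change variables by
\[
h^1_a=\alpha_a+\eta^1_a/\epsilon,\qquad h^0_b=\beta_b+\eta^0_b/\epsilon,\qquad \alpha_a,\beta_b\in\R,\quad\eta^1_a,\eta^0_b\in V .
\]
The first equations in \eqref{eq:H} become
\begin{equation}\label{eq:H1}
\alpha_a+\langle\eta^1_a,v^1_{ab}\rangle=\beta_b+\langle\eta^0_b,v^0_{ab}\rangle\qquad(1\le a,b\le K).
\end{equation}
In the new variables $m\epsilon B_h$ is polynomial in $\epsilon$. At $\epsilon=0$ it is
\begin{equation}\label{eq:B0}
\xi\mapsto\big(\langle\eta^1_a,\xi^1\rangle-\langle\eta^0_b,\xi^0\rangle\big)_{a,b},
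\end{equation}
and the remaining equations in \eqref{eq:H}, after rescaling, become
\begin{equation}\label{eq:H2}
\sum_a\eta^1_a=0,\qquad\sum_b\eta^0_b=0 .
\end{equation}
Set $v^1_{ab}=v^0_{ab}=0$ when $a=K$ or $b=K$. The corresponding $2K-1$ equations in \eqref{eq:H1} are independent and say that all $\alpha_a$ and $\beta_b$ are equal. The equations \eqref{eq:H2} determine $\eta^1_K$ and $\eta^0_K$, which appear nowhere else. We are left with
\begin{equation}\label{eq:H3}
\langle\eta^1_a,v^1_{ab}\rangle=\langle\eta^0_b,v^0_{ab}\rangle\qquad(1\le a,b\le K-1).
\end{equation}
For these pairs, let $j\in\{0,\ldots,K-2\}$ be the residue of $b-a$ modulo $K-1$. Each residue occurs once in every row and every column. Any $v^z_{ab}$ not specified below is zero.

(a) Fix a basis of $V$. For $j<n$, let $v^1_{ab}$ be its $(j+1)$-th vector. For $n\le j<2n$, let $v^0_{ab}$ be its $(j-n+1)$-th vector. Then \eqref{eq:H3} and \eqref{eq:H2} force every $\eta$ to vanish, so the solution space at $\epsilon=0$ has dimension one. The dimension cannot increase for small $\epsilon$.

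(b) Choose $\zeta_1,\ldots,\zeta_{K-1}\in V$ such that any $n$ of them are independent, and a basis of each orthogonal complement $\zeta_a^\perp$ in $V$. For $j=0$, let $v^1_{aa}=v^0_{aa}=\zeta_a$. For $1\le j\le n-1$, let $v^1_{ab}$ be the $j$-th basis vector of $\zeta_a^\perp$. For $j\ge n$, let $v^0_{ab}$ be the $(j-n+1)$-th basis vector of $\zeta_b^\perp$. This is possible because $K-1-n\le n-1$.

Different equations in \eqref{eq:H3} now involve different coordinates of the $\eta$'s, so they are independent. Hence the whole system is independent at $\epsilon=0$ and for small $\epsilon$, which is (i). The equations \eqref{eq:H1} with $(a,b)\ne(K,K)$ remain independent after we set $h^1_K=h^0_K=0$. This says that the $e_u$ with $u\ne(K,K)$ remain independent after we delete the groups $(Z=1,S=K)$ and $(Z=0,S=K)$, which is (ii) for $u=(K,K)$.

For any $c_1,\ldots,c_{K-1}$, the choice $\eta^1_a=\eta^0_a=c_a\zeta_a$ solves \eqref{eq:H3}. Let $h$ correspond to $c_a=1$ and $h'$ to $c_a=a$. Then $sh+th'$ has $c_a=s+ta$, which vanishes for at most one $a$. Suppose that the map \eqref{eq:B0} for $sh+th'$ sends $\xi$ to zero. Summing over $a$ or over $b$ and using \eqref{eq:H2} gives $\langle\eta^1_a,\xi^1\rangle=\langle\eta^0_b,\xi^0\rangle=0$ for all $a,b$. Thus $\xi^1$ and $\xi^0$ are orthogonal to at least $K-2\ge n$ of the $\zeta_a$, and $\xi=0$. Because the system has full row rank, $h$ and $h'$ extend continuously to solutions for small $\epsilon$. Injectivity persists by compactness of the unit sphere in $\C^2$. So (iii) holds at some parameter value that also satisfies (i).

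It remains to pass to generic values. Properties (i) and (ii) say that certain minors are nonzero, and the other strata in (ii) follow by relabeling. For (iii), Cramer's rule extends $h$ and $h'$ to solutions of \eqref{eq:H} that are polynomial in $(\pi,P^z_u)$, after clearing a denominator that is nonzero at the example. The equation $(sB_h+tB_{h'})\xi=0$ is homogeneous in $(s,t)$ and in $\xi$. By the main theorem of elimination theory, the parameters for which it has a solution with $(s,t)\ne0$ and $\xi\ne0$ form an algebraic set. This set misses the example, so it has measure zero. \QEDB

\subsection*{Appendix A.2: Proof of Theorem~\ref{t:main}}

(a) The condition is $2n\le K-1$. Take the parameter value from Lemma~\ref{l:rank}(a), and use it at all $L$ sites. At this point, the derivative of the map from $(g,\theta_1,\ldots,\theta_L)$ to the $L$ pairs of observed probability tables is surjective.

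Fix $u=(a,b)$ and $b'\ne b$, and choose $\delta\in V$ with $\sum_yy\,\delta(y)\ne0$. At every site, add $t\delta/\pi_{ab}$ to $P^1_{ab}$ and subtract $t\delta/\pi_{ab'}$ from $P^1_{ab'}$. The sites remain identical, so Assumption~\ref{a:par} holds for small $t$. The observed tables do not change, whereas $\tau_u$ changes at a nonzero rate. Therefore the map from the parameters to the observed tables together with $\tau_u$ has a surjective derivative at this point. The map is rational, so its derivative is surjective at generic points. At every such point we can change $\tau_u$ while keeping the observed distribution fixed.

(b) If $m\ge K$, the condition of Proposition~\ref{p:explicit} holds for generic $g$, and the result follows from that proposition and Fubini's theorem. Otherwise $K\le2n$ and $n\le K-2$. For generic $g$, the conclusions of Lemma~\ref{l:rank}(b) hold for almost all $\theta$. By Lemma~\ref{l:false}(a), it suffices to show that such a $g$ has no false fit.

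Suppose that it has one, and take $\theta\in\Omega$ satisfying (i)--(iii). By Lemma~\ref{l:false}(b), $\td\Phi_g$ and $\td\Phi_{\tilde g}$ are injective with a common image $T$. Both $E$ and the span $\tilde E$ of the $\tilde e_u$ are subspaces of $T$ of dimension $K^2$. For $h\in\mathcal H$, define a bilinear form on $T$ by
\[
\mathrm{II}_h(\td\Phi_g\,\sigma,\td\Phi_g\,\sigma')=h\{\td^2\Phi_g(\sigma,\sigma')\}.
\]
Because $h$ annihilates $T$, the chain rule shows that $\Phi_{\tilde g}$ defines the same form. Since $\Phi_{\tilde g}$ is linear in $\tilde\pi$, the form vanishes on $\tilde E\times\tilde E$.

For $v\in T$, let $\xi(v)\in V\times V$ be the direction of the direct effects in $(\td\Phi_g)^{-1}v$. The map $\xi$ has kernel $E$. Since $\Phi_g$ is linear in $\pi$,
\begin{equation}\label{eq:II}
\mathrm{II}_h\Big(\sum_uc_ue_u,\,v\Big)=\langle c,B_h\xi(v)\rangle .
\end{equation}
Let $\Xi=\xi(\tilde E)$ and $k=\dim\Xi$. The space $F=\{c:\sum_uc_ue_u\in\tilde E\}$ has dimension $K^2-k$. For $c\in F$ and $v\in\tilde E$, the left side of \eqref{eq:II} is zero. Thus every $B_h$ with $h\in\mathcal H$ maps $\Xi$ into $F^\perp$, which also has dimension $k$.

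If $k\ge1$, the determinant of $sB_h+tB_{h'}:\Xi\to F^\perp$ is a form of degree $k$ in $(s,t)$. It has a nontrivial complex zero, contradicting (iii). Hence $k=0$ and $\tilde E=E$. By (ii), each $\tilde e_u$ is a multiple of $e_u$, and the two are equal because they have the same total. So $\tilde P^z_u=P^z_u$, and $\tilde\pi=\pi$ by the independence of the $e_u$. This contradicts \eqref{eq:false}. \QEDB

\subsection*{Appendix A.3: Proof of Theorem~\ref{t:bin}}

Fix a site, its true direct effects, and a value $\tilde g$. We show that the set of $\pi$ for which some $\tilde\theta$ satisfies both conditions in \eqref{eq:false} has empty interior. Since $d=6<L$, the argument for Lemma~\ref{l:false}(a) then completes the proof, with $\theta_w$ replaced by $\pi(w)$.

Suppose that the set has an interior point. Choose a semialgebraic analytic selection on a ball in the simplex. Extend it to the cone over the ball, with $\tilde\pi$ homogeneous of degree one and $\tilde r^1,\tilde r^0$ homogeneous of degree zero. These functions are algebraic over the ring $R$ of real polynomials in the four $\pi_u$. Call a function {\it integral} if it is a root of a monic polynomial over $R$. Integral functions form a ring. Because $R$ has unique factorization, a function is integral if and only if its monic minimal polynomial has coefficients in $R$. This has the following consequence:
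\begin{equation}\label{eq:coprime}
\text{if $Q,Q'\in R$ are coprime and $Qt$ and $Q't$ are integral, then $t$ is integral.}
\end{equation}
Indeed, if $c_j$ is the $j$-th coefficient of the minimal polynomial of $t$, then $Q^jc_j$ and $Q'^jc_j$ lie in $R$, and so $c_j\in R$.

We use the notation of Example~\ref{ex:quad}, with $\gamma_{ab}$ and $x$ now referring to the competing distribution. The observed $p_1,\bar p_1,p_2,\bar p_2$ are linear forms in the true $\pi$, and they are linearly independent by (a). So is a linear form the margin $q=\tilde\pi_{11}+\tilde\pi_{21}=\pi_{11}+\pi_{21}$. Put $t=\tilde\pi_{11}$.

If $\Delta_a=0$, then \eqref{eq:elim} gives $x=p_a/(\gamma_{a1}\bar p_a)$. This cannot hold for both values of $a$. Two cases remain.

{\it Case 1: $\Delta_a=0$ for exactly one $a$.} Substitute $x$ into \eqref{eq:ABC} for the other index, and use $t=q-\tilde\pi_{21}$ if needed. Then $t$ is a rational function with a pole along $p_a=0$, so it is not integral. With $Q=p_a\bar p_a$, the product $Qt$ is a polynomial.

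{\it Case 2: $\Delta_1\Delta_2\ne0$.} Put $A=A_1+A_2$, $B=B_1+B_2-q$ and $C=C_1+C_2$. Then $A/x+B+Cx=0$. Both $Cx$ and $A/x$ are roots of $X^2+BX+AC$, so they are integral. With $Q=AC$, \eqref{eq:ABC} shows that $Qt$ is integral.

In both cases $Qt$ is integral, where $Q$ is the product of a nonzero form in the span of $p_1,p_2$ and a nonzero form in the span of $\bar p_1,\bar p_2$. The control arm gives a product $Q'$ of the same kind with $Q't$ integral. A common factor of $Q$ and $Q'$ would give nonzero vectors $\alpha,\beta$ and values $y,y'$ such that
\[
\alpha_aP^1_{ab}(y)=\beta_bP^0_{ab}(y')\qquad\text{for all }a,b,
\]
contrary to (b). By \eqref{eq:coprime}, $t$ is integral. This excludes Case 1.

In Case 2,
\[
(A_1C-AC_1)\,x=-A_1B-A(t-B_1)
\]
is integral. The linear form $C$ divides neither $A$ nor $C_1$, so it is coprime to $A_1C-AC_1$. Since $Cx$ is also integral, \eqref{eq:coprime} shows that $x$ is integral. The coefficients of its minimal polynomial are polynomials that are homogeneous of degree zero, so $x$ is constant. The same holds in the control arm.

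The vectors $\tilde e_u$ are therefore constant, and their span contains an open subset of $E$. By (a), $E$ has dimension four, so $\tilde E=E$. Again by (a), a combination $\sum c_{u'}e_{u'}$ that vanishes on an observed group has zero coefficients for both strata in that group. Since $\tilde e_u$ vanishes on the two groups that do not contain $u$, we get $\tilde e_u=e_u$. Hence $\tilde\pi=\pi$, which contradicts \eqref{eq:false}. \QEDB

\subsection*{Appendix A.4: Proof of Theorem~\ref{t:cont}}

Each null set of principal scores excluded below depends only on the true outcome model. In Steps 1--3 we work in the treatment arm and drop the superscript. The control arm is symmetric. Put $H_{ab}(w)=\pi_{ab}(w)/N_{ab,w}$, and define the $K$-vectors
\[
G(y)=(g_{1b}(y))_b,\quad G'(y)=(g_{2b}(y))_b,\quad h_w=(H_{1b}(w))_b,\quad h'_w=(H_{2b}(w))_b .
\]
Then $p_w(1,\cdot)=r_w\langle G,h_w\rangle$ and $p_w(2,\cdot)=r_w\langle G',h'_w\rangle$. By hypothesis, $G(y)$ and $G'(y)$ lie outside any given proper subspace for almost all $y$. We say that finitely many points $y$ are in {\it general position} if any $K$ or fewer of their vectors $G(y)$ are independent, and likewise for $G'(y)$. Almost every $y$ can be added to a set in general position.

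\medskip\noindent{\it Step 1: a determinant identity.}
Let the entries of $\tilde G(y)\in\R^k$ be a basis of the span of the $\tilde g_{1b}$ modulo null functions. Define $\tilde G'(y)\in\R^{k'}$ in the same way from the $\tilde g_{2b}$. Then $1\le k,k'\le K$. There are nonzero vectors $\tilde h_w,\tilde h'_w$ such that, for all $w$ and all $y$ in a set $\mathcal Y_0$ of full measure,
\[
\langle G'(y),h'_w\rangle\langle\tilde G(y),\tilde h_w\rangle=\langle G(y),h_w\rangle\langle\tilde G'(y),\tilde h'_w\rangle .
\]
For any $k+k'$ points of $\mathcal Y_0$, let $D(h,h')$ be the determinant of the matrix with rows
\begin{equation}\label{eq:rows}
\big(\langle G'(y),h'\rangle\,\tilde G(y)^\top,\ -\langle G(y),h\rangle\,\tilde G'(y)^\top\big).
\end{equation}
Then $D(h_w,h'_w)=0$ for every $w$.

The polynomial $D$ is homogeneous of degree $k'$ in $h$ and of degree $k$ in $h'$. If it is nonzero, the set of $\pi(w)$ with $D(h_w,h'_w)=0$ has empty interior. For each $(k,k')$, all such determinants belong to one polynomial family with at most $8K^2$ parameters, namely the entries of the four vectors in each row. When $K=2$, they also lie in a linear space of dimension at most nine, whose unit sphere has dimension at most eight. By Lemma~\ref{l:count}, for generic principal scores, {\it every such $D$ is the zero polynomial}.

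\medskip\noindent{\it Step 2: the spans agree up to a common factor.}
Choose disjoint sets $I,J\subset\mathcal Y_0$ of sizes $k,k'$, with $I\cup J$ in general position, such that $\tilde G(I)$ and $\tilde G'(J)$ are bases. We can choose the points one at a time, since the basis requirement always leaves a set of positive measure.

Suppose that $k<K$. Choose $h$ such that $\langle G,h\rangle$ vanishes on $I$ and nowhere on $J$, and $h'$ such that $\langle G',h'\rangle$ vanishes nowhere on $I$. The rows \eqref{eq:rows} at $I\cup J$ form a block triangular matrix with invertible diagonal blocks, contradicting Step 1. Hence $k=K$, and similarly $k'=K$.

For $i\in I$, let $v_i$ be the combination of the entries of $G$ that equals one at $i$ and zero on $I\setminus\{i\}$. Define $\tilde v_i$ from $\tilde G$ in the same way, and define $v'_j,\tilde v'_j$ for $j\in J$ from $G',\tilde G'$. By general position, $v_i$ has no zero on $J$ and $v'_j$ has none on $I$.

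Apply Step 1 with $\langle G,h\rangle=v_i$ and $\langle G',h'\rangle=v'_j$, at the points $I\setminus\{i\}$, $J\setminus\{j\}$ and two arbitrary points of $\mathcal Y_0$. In the bases $(\tilde v_i)$ and $(\tilde v'_j)$, the first $2K-2$ rows are nonzero multiples of distinct coordinate vectors. The determinant reduces to a $2\times2$ determinant, whose vanishing says that $v'_j\tilde v_i$ and $v_i\tilde v'_j$ are linearly dependent. Neither function is null, because $v_i$ and $v'_j$ are nonzero almost everywhere. Therefore all the ratios $\tilde v_i/v_i$ and $\tilde v'_j/v'_j$ are nonzero multiples of one function $\rho$, and
\begin{equation}\label{eq:span}
\operatorname{span}_b(\tilde g_{ab})=\rho\cdot\operatorname{span}_b(g_{ab})\qquad(a=1,2).
\end{equation}

\medskip\noindent{\it Step 3: the direct effects agree.}
By \eqref{eq:span}, each site has vectors $\hat h,\hat h'$ with $p_w(1,\cdot)=\tilde r_w\rho\langle G,\hat h\rangle$ and $p_w(2,\cdot)=\tilde r_w\rho\langle G',\hat h'\rangle$. Hence, almost everywhere,
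\begin{equation}\label{eq:prod}
\langle G',h'_w\rangle\langle G,\hat h\rangle=\langle G,h_w\rangle\langle G',\hat h'\rangle .
\end{equation}
The linear relations that hold almost everywhere among the products $g_{1b}g_{2c}$ form a finite-dimensional space. So all of them hold on one set of full measure that depends only on $g$. Fix $2K-1$ points of that set in general position. At these points \eqref{eq:prod} is a linear system for $(\hat h,\hat h')$.

If we replace $h_w$ by a nonzero vector orthogonal to $G$ at $K-1$ of the points, and $h'_w$ by one orthogonal to $G'$ at $K-1$ others, the system has rank $2K-1$. It therefore has this rank for generic $\pi(w)$. Its solutions are then the multiples $c_w(h_w,h'_w)$, so $r_w=c_w\rho\,\tilde r_w$. In particular $\rho$ has constant sign, which we take to be positive. Replacing $\tilde r_w$ by $c_w\rho\,\tilde r_w$ and $\tilde g_u$ by $\tilde g_u/\rho$ does not change the competing distribution. We may thus assume that $\tilde r_w=r_w$ for all $w$.

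\medskip\noindent{\it Step 4: the two arms determine the bases.}
For every $a$ and $w$ we now have $\sum_b\tilde g^1_{ab}\tilde H_{ab}(w)=\sum_bg^1_{ab}H_{ab}(w)$. For generic principal scores, the $K\times L$ matrix $(H_{ab}(w))_{b,w}$ has rank $K$. The $g^1_{ab}$ are linearly independent, so there is an invertible matrix $M^a$ with
\[
\tilde g^1_{ab}=\sum_cg^1_{ac}M^a_{cb},\qquad \tilde H_{ab}(w)=\sum_c(M^a)^{-1}_{bc}H_{ac}(w).
\]
The control arm gives matrices $\bar M^b$ in the same way. Computing $\tilde\pi_{ab}(w)$ from each arm yields
\begin{equation}\label{eq:match}
\tilde N^1_{ab,w}\sum_c(M^a)^{-1}_{bc}\frac{\pi_{ac}(w)}{N^1_{ac,w}}
=\tilde N^0_{ab,w}\sum_c(\bar M^b)^{-1}_{ac}\frac{\pi_{cb}(w)}{N^0_{cb,w}},
\end{equation}
where $\tilde N^1_{ab,w}=\sum_cN^1_{ac,w}M^a_{cb}>0$ and $\tilde N^0_{ab,w}=\sum_cN^0_{cb,w}\bar M^b_{ca}>0$.

For fixed $(a,b)$, \eqref{eq:match} is a linear equation in $\pi(w)$. It involves the competing distribution only through $4K$ numbers that are common to all sites, namely one column of each matrix and one row of each inverse. The two sides share only the variable $\pi_{ab}(w)$. If either row has a nonzero off-diagonal entry, the equation is therefore nontrivial at every site. Since $L>4K$, Lemma~\ref{l:count} excludes this for generic principal scores. All the matrices are thus diagonal. It follows that $\tilde g^z_u$ is proportional to $g^z_u$, so $\tilde P^z_{uw}=P^z_{uw}$, and then $\tilde\pi_u(w)=\pi_u(w)$. \QEDB

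\section*{Appendix B: Proof of the proposition}

By Lemma~\ref{l:false}(a), it suffices to show that $g$ has no false fit. Suppose that it has one.

\medskip\noindent{\it Step 1: one arm and the margins determine the principal scores locally.}
Consider the map from $(\pi,r^1)$ to the treatment table and the column sums of $\pi$. We claim that its derivative is injective for generic $\theta$. Let $P_a$ be the matrix with columns $P^1_{ab}$, which has rank $K$. In the direction $(\dot\pi,\xi^1)$, the group $(Z=1,S=a)$ has derivative
\[
P_a\dot\pi_{a\cdot}+\Sigma_a\xi^1,\qquad\Sigma_a=\sum_b\pi_{ab}\big\{\operatorname{diag}(P^1_{ab})-P^1_{ab}(P^1_{ab})^\top\big\}.
\]
This is rational in $\theta$, so one point of injectivity suffices. Take $\pi$ positive in the first row and zero elsewhere. A null direction has $\dot\pi_{a\cdot}=0$ for $a\ge2$, and the column sums then give $\dot\pi_{1\cdot}=0$. Finally $\Sigma_1\xi^1=0$ forces $\xi^1=0$, because $\xi^1\in V$. This proves the claim, and the same holds with the arms exchanged.

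Shrink $\Omega$ so that both claims hold on it. Then $\td\Phi_g$ is injective and Lemma~\ref{l:false}(b) applies. Within the common image of the two derivatives, consider the vectors that change neither the treatment table nor the group totals of the control table. By the claim, they are exactly the images of the $r^0$ directions, and form a space of dimension $m-1$. The images of the $\tilde r^0$ directions lie in this space and have the same dimension. Hence $\td\tilde\theta$ maps $r^0$ directions to $\tilde r^0$ directions, so $\tilde\pi$ does not depend on $r^0$. By symmetry it does not depend on $r^1$ either.

\medskip\noindent{\it Step 2: reduction to two outcome values.}
Fix $\pi$, and hence $\tilde\pi$. Work in the treatment arm and drop the superscript. Put $\lambda_{ab}=\pi_{ab}/\sum_c\pi_{ac}$ and $q_a(r)=\sum_b\lambda_{ab}P_{ab}(r)$, and define $\tilde\lambda$ and $\tilde q_a$ likewise. The row sums of $\pi$ and $\tilde\pi$ agree. So for $r$ in an open set,
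\begin{equation}\label{eq:q}
q_a(r)=\tilde q_a(\tilde r)\qquad(a=1,\ldots,K).
\end{equation}
Rescale $r$ to lie in the probability simplex. The map $q_1$ is continuous on the closed simplex and preserves supports. On each open face, it is the gradient with respect to $\log r$ of $\sum_b\lambda_{1b}\log\langle g_{1b},r\rangle$. Modulo constant vectors, this function has a positive definite Hessian, and it differs from $\max_y\log r(y)$ by a bounded amount. Therefore $q_1$ is an analytic diffeomorphism of each open face onto itself, and a homeomorphism of the closed simplex. The same is true of $\tilde q_1$. With $\tilde r=\tilde q_1^{-1}\{q_1(r)\}$, \eqref{eq:q} extends to the open simplex by analyticity and to the closed simplex by continuity.

Fix $y\ne0$ and restrict \eqref{eq:q} to the edge joining $0$ and $y$. With $x=r(y)/r(0)$ and $\gamma_{ab}=g_{ab}(y)$, we obtain
\begin{equation}\label{eq:F}
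F_a(x)=\tilde F_a(\tilde x),\qquad F_a(x)=\sum_b\lambda_{ab}\frac{\gamma_{ab}x}{1+\gamma_{ab}x},
\end{equation}
where $x\mapsto\tilde x$ is an increasing bijection of $(0,\infty)$. The condition on the $2\times2$ minors makes $\gamma_{a1},\ldots,\gamma_{aK}$ distinct. Hence $F_a$ is a rational function of degree $K$, and $\tilde F_a$ has degree at most $K$.

\medskip\noindent{\it Step 3: comparison of the poles.}
For generic $\pi$, the only common complex zero of $F_1$ and $F_2$ is $x=0$. Indeed, each other zero of $F_1$ is either a pole of $F_2$ or imposes a nontrivial linear equation on $\lambda_{2\cdot}$. By L\"uroth's theorem, $F_1$ and $F_2$ generate a field $\C(\psi)$ for some rational function $\psi$. Because $F_1'(0)\ne0$, $\psi$ is unramified at $0$. If its degree exceeded one, another point would have the same value of $\psi$ and would be a common zero. That point is not $\infty$, since $F_1(\infty)=1$. Thus $\psi$ has degree one, and $x$ is a rational function of $F_1(x)$ and $F_2(x)$.

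By \eqref{eq:F}, $x=\varphi(\tilde x)$ for a rational function $\varphi$, and $\tilde F_1=F_1\circ\varphi$. Comparing degrees shows that $\varphi$ has degree one. It fixes $0$ and $\infty$, so $x=c\tilde x$ for some $c>0$. Uniqueness of partial fractions in \eqref{eq:F} now gives permutations $\sigma_a$ with
\[
\tilde\pi_{ab}=\pi_{a,\sigma_a(b)},\qquad\tilde g_{ab}(y)=c\,g_{a,\sigma_a(b)}(y).
\]
The column sums of $\tilde\pi$ and $\pi$ agree. Unless every $\sigma_a$ is the identity, this is one of finitely many nontrivial linear conditions on $\pi$. So for generic $\pi$ we have $\tilde\pi=\pi$, and \eqref{eq:norm} gives $c=1$. As $y$ was arbitrary, $\tilde g^1=g^1$. Then $\tilde q_1=q_1$, and so $\tilde r^1=r^1$. The same argument applies to the control arm. Therefore $(\tilde g,\tilde\theta)=(g,\theta)$ at some point of $\Omega$, which contradicts \eqref{eq:false}. \QEDB

\end{document}
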